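\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\cS{\mathcal S}\def\cO{\mathcal O}
\def\Vol{\operatorname{Vol}}\def\vol{\operatorname{vol}}\def\tr{\operatorname{tr}}

\begin{document}
\title{Detection of two-bridge knots and\\ A-polynomials of Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every two-bridge knot is detected, among all knots in $S^3$, by its Khovanov homology and $A$-polynomial, and that its $A$-polynomial alone distinguishes it from every other hyperbolic knot. For fibred two-bridge knots, knot Floer homology can replace Khovanov homology. We also consider hyperbolic Montesinos knots made of three tangles with pairwise coprime denominators, and show that only finitely many hyperbolic knots share the $A$-polynomial of such a knot. The proofs recover the geometry of the double branched cover from the $A$-polynomial.
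\end{abstract}

\section{Introduction}

A collection of invariants detects a knot $J\subset S^3$ if no other knot has the same invariants as $J$. The unknot is detected by the $A$-polynomial \cite{BZ,DG} and by Khovanov homology \cite{KM}. Ni and Zhang \cite{NZ} showed that knot Floer homology and the $A$-polynomial together detect each torus knot and each member of a one-parameter family of hyperbolic knots. Baldwin and Sivek \cite{BS} later showed that, for torus knots, the degree of the Alexander polynomial can replace knot Floer homology. These two results depend on special Dehn surgeries, which most knots do not have.

Here we treat all two-bridge knots. Their number grows exponentially with the crossing number, and their volumes are unbounded. None of the three invariants detects them all. Up to mirror images, $8_8$ and $10_{129}$ have the same Khovanov homology \cite{Wa}, the knots $7_4$ and $9_2$ have the same knot Floer homology, and one of the twist knots has the $A$-polynomial of a Whitehead double (Example~\ref{double}). Our main result is

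\begin{thm}\label{main1}
Every two-bridge knot is detected, among all knots in $S^3$, by its Khovanov homology and its $A$-polynomial.
\end{thm}

Khovanov homology is needed only to rule out satellite knots.

\begin{thm}\label{main2}
Let $J$ be a two-bridge knot and let $K$ be a knot with the same $A$-polynomial. Then $K=J$ in either of the following cases:
\newline (1) $K$ is not a satellite knot;
\newline (2) $J$ is fibred and $K$ has the same knot Floer homology as $J$.
\end{thm}

The method also reaches knots whose double branched covers have infinite fundamental group.

\begin{thm}\label{main3}
Let $J$ be a hyperbolic Montesinos knot made of three rational tangles $\beta_j/\alpha_j$, where $\alpha_1,\alpha_2,\alpha_3\geq2$ are pairwise coprime. Every hyperbolic knot with the same $A$-polynomial as $J$ has the same volume as $J$, and so there are only finitely many such knots. If $J$ is quasi-alternating, then only finitely many knots in $S^3$ have the same Khovanov homology and $A$-polynomial as $J$.
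\end{thm}

We do not know whether Theorem~\ref{main2}(2) holds for non-fibred $J$, or whether coprimality can be dropped from Theorem~\ref{main3}.

The main idea is to look at the curve $A_K(x,y)=0$ near $x=\sqrt{-1}$, where it records cone structures along $K$ with angle close to $\pi$. After some preparation in Section~\ref{back}, we describe this part of the curve for two-bridge knots in Section~\ref{info}. In Section~\ref{dist} we show that a hyperbolic knot with the same curve has a lens space as its double branched cover, and we identify the lens space from the slopes of the branches of the curve. Theorems~\ref{main1} and \ref{main2} follow in Section~\ref{proof12}. For Montesinos knots the local picture is not enough, and we compare volumes of representations, an idea taken from Dunfield \cite{Du}. Section~\ref{volumes} proves the volume estimate that we need at ideal points, and Section~\ref{proof3} proves Theorem~\ref{main3}.

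We use the original $A$-polynomial of \cite{CCGLS}. It is determined by the version used in \cite{NZ,BS}, so the theorems hold for that version too. Khovanov homology has coefficients in $\Z/2$. Two-bridge knots are nontrivial, composite knots count as satellites, and $K=J$ means that $K$ and $J$ are isotopic as unoriented knots in the oriented $S^3$.

\section{Some background on $A$-polynomials and cone manifolds}\label{back}

For a knot $K$, let $M_K$ be its exterior, $\pi_K=\pi_1(M_K)$, and let $\mu,\lambda$ be the standard meridian and longitude. Let $\Sigma_K$ be the double branched cover, and let $\cO_K$ be the orbifold with underlying space $S^3$ and singular locus $K$ of order two. Then $\pi_1(\Sigma_K)$ has index two in $\pi_1(\cO_K)=\pi_K/\langle\langle\mu^2\rangle\rangle$, and $H_1(\Sigma_K)$ has odd order. We write $i=\sqrt{-1}$.

A \emph{decorated representation} is a homomorphism $\rho:\pi_K\to SL_2(\C)$ together with a line $\xi\subset\C^2$ preserved by $\rho(\mu)$ and $\rho(\lambda)$. Let $x,y$ be the eigenvalues of these two matrices on $\xi$. The one-dimensional part of the Zariski closure of the set of all such pairs $(x,y)$ is a curve $D_K\subset\C^*\times\C^*$, and $A_K$ is its reduced defining polynomial. The curve contains the line $y=1$, and is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$ and $(x,y)\mapsto(-x,y)$. For a torus knot $T(a,b)$ with $|a|>b\geq 2$, the remaining components are $x^{ab}y=-1$ and, when $b>2$, also $x^{ab}y=1$.

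For $w\geq1$ put $D_K^w=\{(x,y^w):(x^w,y)\in D_K\}$.

\begin{lem}[{\cite[Section 2]{NZ}}]\label{sat}
If $K$ is a satellite knot with companion $C$, pattern knot $P$ and winding number $w$, then $D_P\subset D_K$. If $w\geq1$, then also $D_C^w\subset D_K$.
\end{lem}

\begin{lem}\label{kh}
If $K$ has the Khovanov homology of a quasi-alternating knot, then no prime summand of $K$ is a satellite knot.
\end{lem}
\begin{proof}
Khovanov homology determines both $\det K$ and the dimension of the reduced homology $\widetilde{Kh}(K)$. For every knot,
\[
\det K\leq\dim\widehat{HF}(\Sigma_K)\leq\dim\widetilde{Kh}(K)
\]
by \cite{OS}, and equality holds for quasi-alternating knots by \cite{MO}. The outer terms are multiplicative under connected sum. Hence the double branched cover of each prime summand of $K$ is an L-space. By Boyer, Gordon and Hu \cite{BGH}, the double branched cover of a prime satellite knot is never an L-space.
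\end{proof}

For a hyperbolic knot $K$, let $X_0$ be a \emph{canonical component} of the character variety, that is, a component containing a lift of the holonomy of the complete structure. It is a curve. Near that lift $x$ is a local coordinate, and $d\log y/d\log x$ is the cusp shape, which is not real.

\begin{lem}\label{cone}
Let $K$ be hyperbolic. Either $\cO_K$ is spherical, or for every $\theta\in(0,\pi)$ there is a hyperbolic cone structure $C_\theta$ on $S^3$, with singular locus $K$ and angle $\theta$, whose holonomy lifts to a character in $X_0$. In the second case $D_K$ contains a point with
\[
x=e^{i\theta/2},\qquad \big|\log|y|\big|=\ell_\theta/2>0,
\]
where $\ell_\theta$ is the length of $K$ in $C_\theta$.
\end{lem}
\begin{proof}
This is part of the proof of the orbifold theorem. The complete structure can be deformed through hyperbolic cone structures over a maximal open interval of angles $(0,\theta_0)\subset(0,\pi)$; see \cite[Chapter II]{BP}. Suppose $\theta_0<\pi$. By \cite[Theorem A]{BP}, along a sequence $\theta\to\theta_0$ one of three things happens. The structures may converge to a hyperbolic cone structure, but then the deformation continues past $\theta_0$. There may be a sphere meeting $K$ in three points, which is impossible in $S^3$. Otherwise there is a Euclidean cone structure with angle $\theta_0$. By \cite{PW}, a closed irreducible orientable orbifold which has a Euclidean cone structure with angles smaller than its orbifold angles is spherical.

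The last assertion holds because $\mu$ acts as a rotation by $\theta$, and $\lambda$ translates along its axis by $\ell_\theta$.
\end{proof}

The following example, in the spirit of \cite{CL}, shows that satellite knots must be excluded from Theorem~\ref{main2}(1).

\begin{exam}\label{double}
Let $W$ be the exterior of the Whitehead link $P\cup U$. The exterior of the untwisted double $K$ of the trefoil $C$ is $W\cup M_C$, with $\mu_C=\lambda_U$ and $\lambda_C=\mu_U$. Filling $W$ along $\lambda_U^6\mu_U$ gives the exterior of a twist knot $J$. We claim that $A_K=A_J$.

Every representation of $\pi_C$ sends $\lambda_C$ to $I$ or $\mu_C^6\lambda_C$ to $-I$. For a representation of $\pi_K$, the first case gives $y=1$. In the second case, restrict to $W$ and multiply by the character with $\mu_U\mapsto-1$ and $\mu_P\mapsto1$. This gives a representation of $\pi_J$ with the same $(x,y)$. The process can be reversed for every non-abelian representation of $\pi_J$. Indeed the image of $\lambda_U$ is then non-central, and every non-central matrix is the image of $\mu_C$ under a representation with $\mu_C^6\lambda_C\mapsto-I$.
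\end{exam}

\section{The $A$-polynomial of $K(p,q)$ near $x=i$}\label{info}

Two-bridge knots are the knots $K(p,q)$ with $p\geq3$ and $q$ odd, coprime, and $|q|<p$. By Schubert's classification, $K(p,q)=K(p',q')$ if and only if $p=p'$ and $q'\equiv q^{\pm1}\pmod p$. The torus knots among them are $K(p,\pm1)$.

Put $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$ for $0<j<p$, so that $\epsilon_{p-j}=\epsilon_j$, and put $e=\sum\epsilon_j$. The knot group is $\langle a,b\mid ua=bu\rangle$, with $\mu=a$ and $\lambda=u^*ua^{-2e}$, where
\[
u=a^{\epsilon_1}b^{\epsilon_2}\cdots b^{\epsilon_{p-1}},\qquad
u^*=b^{\epsilon_1}a^{\epsilon_2}\cdots a^{\epsilon_{p-1}}.
\]
There is an integer polynomial $\Phi(s,z)$, monic of degree $(p-1)/2$ in $z$, with the following property. Two matrices $a,b$ with equal traces and no common eigenvector satisfy $ua=bu$ if and only if $\Phi(\tr^2a,\tr ab)=0$. See \cite{Ri} and \cite[Appendix A]{LT}.

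For $\zeta^p=1$, $\zeta\neq1$, define the real number
\[
\sigma(\zeta)=\sum_{j=1}^{p-1}\epsilon_j(1-\zeta^j).
\]
For $J=K(p,q)$, let $\cS(J)$ be the set of these numbers. For instance, $\cS(K(p,1))=\{p\}$ and $\cS(K(p,-1))=\{-p\}$.

The unitary representations in the next proposition were studied by Burde \cite{Bu}, and the derivative in it is an instance of the slope studied in \cite{BFR}.

\begin{prop}\label{branches}
Over a small disk around $x=i$, the curve $D_J$ is the union of the line $y=1$ and the graphs of holomorphic functions $y_\zeta(x)$, where $\zeta^p=1\neq\zeta$. These functions satisfy $|y_\zeta(x)|=1$ when $|x|=1$, and
\[
y_\zeta(i)=1,\qquad \frac{d\log y_\zeta}{d\log x}(i)=-2\sigma(\zeta).
\]
\end{prop}
\begin{proof}
Regard $SU(2)$ as the unit quaternions. Given an angle $\psi$, let $v_j$ be the unit vector at angle $j\psi$ in a fixed plane of pure quaternions. Conjugation by $v_j^{\pm1}$ takes $v_k$ to $v_{2j-k}$. So if $a=v_0$ and $b=v_1$, then conjugation by $u$ rotates the plane by $-(p-1)\psi$, and $ua=bu$ holds when $\zeta=e^{i\psi}$ satisfies $\zeta^p=1$.

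This gives $(p-1)/2$ distinct roots $-2\cos\psi$ of $\Phi(0,z)$. These are therefore all the roots, and they are simple. They extend to holomorphic functions $z_\zeta(s)$, real for real $s$, which account for all irreducible characters with $x$ near $i$. Reducible representations have $y=1$. This proves the first sentence.

For $x=e^{i\alpha}$ with $\alpha$ real and near $\pi/2$, the root $z_\zeta$ is realized by the unitary matrices $a=\exp(\alpha v_0)$ and $b=\exp(\alpha v_1)$, where $\psi=\psi(\alpha)$ solves
\[
2\cos^2\alpha-2\sin^2\alpha\cos\psi=z_\zeta(4\cos^2\alpha).
\]
Hence $|y_\zeta|=1$. The equation is invariant under $\alpha\mapsto\pi-\alpha$, so $\psi'(\pi/2)=0$.

At $\alpha=\pi/2$ we have $a^2=b^2=-1$. As $p-1$ and $e$ are even, $u^*u=1$ and $\lambda=1$. Now differentiate $\lambda=u^*ua^{-2e}$ letter by letter, moving each derivative to the left by conjugation. The $j$-th letter of $u^*$ contributes $\epsilon_jv_j$. Since $u^*$ rotates the plane by $-\psi$, the $j$-th letter of $u$ contributes $\epsilon_jv_{-j}$. The last factor contributes $-2ev_0$. Therefore
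\[
\frac{d\lambda}{d\alpha}=\sum_j\epsilon_j(v_j+v_{-j}-2v_0)=-2\sigma(\zeta)v_0.\qedhere
\]
\end{proof}

Let $R\subset\C$ be the ring generated by all roots of unity of odd order. If $\zeta\neq1$ is such a root, then $1+\zeta$ is a unit of $R$, and $1-\zeta$ divides an odd integer. In particular, distinct roots of unity of odd order are distinct modulo $2R$. For two such roots, both different from $1$, put
\[
I(\zeta_1,\zeta_2)=\frac1{1+\zeta_1}+\frac1{1+\zeta_2}\in R/2R.
\]
Then $I(\zeta_1,\zeta_2^{-1})=1+I(\zeta_1,\zeta_2)$. Thus $I=0$ exactly when $\zeta_2=\zeta_1$, and $I=1$ exactly when $\zeta_2=\zeta_1^{-1}$.

\begin{lem}\label{mod4}
Define $r$ modulo $p$ by $rq\equiv(-1)^{(p-1)/2}$. Then
\[
\sigma(\zeta)\equiv1+2I(\zeta,\zeta^r)\pmod{4R}.
\]
\end{lem}
\begin{proof}
For $j\not\equiv0\pmod p$ let $f(j)=(-1)^k$, where $k\equiv j\pmod p$ and $0<k<p$. As $p$ and $q$ are odd,
\[
\epsilon_j=f(j)f(qj)\equiv f(j)+f(qj)-1\pmod4.
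\]
Summing over $0<j<p$, we have $\sum f(j)(1-\zeta^j)=1-2/(1+\zeta)$ and $\sum(1-\zeta^j)=p$. So if $qq^*\equiv1\pmod p$, then $\sigma(\zeta)\equiv2-p+2I(\zeta,\zeta^{q^*})\pmod{4R}$. This is the stated formula in both cases $p\equiv\pm1\pmod4$.
\end{proof}

In particular $\sigma(\zeta)\notin2R$, so $\sigma(\zeta)\neq0$. By Proposition~\ref{branches}, $A_J$ therefore determines $\cS(J)$. Call an element of $\cS(J)$ \emph{degenerate} if it is congruent to $\pm1$ modulo $4R$. Thus $\sigma(\zeta)$ is degenerate if and only if $\zeta^r=\zeta^{\pm1}$. All elements of $\cS(J)$ are degenerate if and only if $J$ is a torus knot.

\section{Distinguishing $K(p,q)$ from other non-satellite knots}\label{dist}

We first show that the $A$-polynomial recognizes two-bridge knots. The winding number is included for use in Section~\ref{proof12}.

\begin{prop}\label{recognize}
Let $J$ be a two-bridge knot and let $C$ be a nontrivial knot which is not a satellite. If $D_C^w\subset D_J$ for some odd $w$, then $C$ is a two-bridge knot.
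\end{prop}
\begin{proof}
We have $i^w=\pm i$, and $D_C$ is invariant under $x\mapsto-x$. So Proposition~\ref{branches} gives two restrictions on points $(x,y)\in D_C$:
\newline (a) if $|x|=1$ and $x$ is near $i$, then $|y|=1$;
\newline (b) if $x=i$, then $y^w=1$.

By (b), $D_C$ cannot contain both curves $x^{ab}y=\pm1$. This settles the case of torus knots. Suppose $C$ is hyperbolic. By (a) and Lemma~\ref{cone}, $\cO_C=S^3/\Gamma$ for a finite group $\Gamma\subset SO(4)$. Its subgroup $\Gamma_0=\pi_1(\Sigma_C)$ acts freely.

Suppose $\Gamma_0$ has even order. Then it contains an involution without fixed points, which must be $-I$. This element preserves the circle fixed by $\mu$, and the stabilizer of that circle is generated by $\mu$ and $\lambda$. Since $\lambda\in\Gamma_0$, $\mu\notin\Gamma_0$ and $\mu^2=1$, we have $-I=\lambda^k$ for some $k$.

As $H^2(M_C;\Z/2)=0$, the homomorphism $\pi_C\to SO(4)$ lifts to $SU(2)\times SU(2)$. In one of the two factors we obtain a representation $\rho$ with $\rho(\lambda)^k=-1$. It is non-abelian, hence irreducible. Also $\rho(\mu)^2=-1$, because $\mu$ is an involution of $SO(4)$ other than $-I$. So $\rho$ has an eigenvalue pair $(i,y_0)$ with $y_0^k=-1$.

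By Thurston's dimension estimate \cite[Proposition 3.2.1]{CS}, the character of $\rho$ lies on a curve of characters. Only finitely many characters have $\tr\mu=0$, because $\Gamma$ is finite. So $\tr\mu$ is non-constant on the curve, and $(i,y_0)\in D_C$. This contradicts (b), as $w$ is odd.

Hence $\Gamma_0$ has odd order. It embeds in $SO(3)\times SO(3)$ with cyclic projections, so it is abelian, and $\Sigma_C$ is a lens space. By Hodgson and Rubinstein \cite{HR}, a nontrivial knot whose double branched cover is a lens space is a two-bridge knot.
\end{proof}

It remains to identify the lens space. Let $U_n$ be the group of $n$-th roots of unity, and let $\omega$ generate $U_3$. Call a finite set of roots of unity of odd order \emph{null} if its sum lies in $2R$. The next lemma is a mod $2$ version of a standard argument on vanishing sums; compare \cite{CJ}.

\begin{lem}\label{null}
A minimal nonempty null set with at most eight elements is either a coset of $U_3$, or is obtained from a coset of $U_5$ or $U_7$ by replacing some of its elements $z$, possibly none, by the pairs $\omega z,\omega^2z$.
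\end{lem}
\begin{proof}
Multiply the set $V$ by a root of unity so that $1\in V$, and take the least $n$ with $V\subset U_n$. If $l^2\mid n$ for a prime $l$, then coset representatives of $U_{n/l}$ form a basis of $\Z[U_n]$ over $\Z[U_{n/l}]$. So $V\cap U_{n/l}$ is null, contrary to minimality. Thus $n$ is squarefree.

Let $l$ be its largest prime factor, and write $V=\bigsqcup_{v\in U_l}vV_v$ with $V_v\subset U_{n/l}$. The only linear relation among the elements of $U_l$ over $\Z[U_{n/l}]$ is that their sum vanishes. So all the sets $V_v$ have the same sum modulo $2$, and by minimality this sum is nonzero. Hence $l\leq7$. If $l=3$, then $V=U_3$. In particular a null set with three elements is a coset of $U_3$.

If $l=5$ or $7$, some $V_v$ is a singleton $\{z\}$. Every $V_v$ has at most two elements: for $l=5$ it is a proper subset of $U_3$, and for $l=7$ this follows by counting. So every $V_v$ is $\{z\}$ or $\{\omega z,\omega^2z\}$.
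\end{proof}

\begin{lem}\label{match}
Let $\zeta_1,\zeta_2$ have the same odd order greater than $1$, and likewise $\zeta_3,\zeta_4$. Suppose that $\zeta_2\neq\zeta_1^{\pm1}$ and $I(\zeta_1,\zeta_2)=I(\zeta_3,\zeta_4)$. Then one of the following holds:
\newline (1) $\{\zeta_3,\zeta_4\}$ equals $\{\zeta_1,\zeta_2\}$ or $\{\zeta_1^{-1},\zeta_2^{-1}\}$;
\newline (2) up to inverting entries, one of the two pairs is $\{\omega t,\omega^2t\}$ and the other is $\{t,t^3\}$, where $t$ has order $m>1$ prime to $3$;
\newline (3) all four roots have order $15$.
\end{lem}
\begin{proof}
Let $\eta$ be the square root of $\zeta_1\zeta_2\zeta_3\zeta_4$ which has odd order. Put $z_j=\zeta_j/\eta$, so that $z_1z_2z_3z_4=\eta^{-2}$. After clearing denominators, the hypothesis says that the first and third elementary symmetric functions of the $\zeta_j$ agree modulo $2$. That is,
\[
\sum_{j=1}^4(z_j+z_j^{-1})\in2R.
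\]
Let $V$ be the set of roots occurring an odd number of times in this sum. It is null, is invariant under inversion, and does not contain $1$. So it has even size, and it has no inversion invariant subset of odd size.

\emph{Suppose $V$ is empty.} Then the indices can be paired so that $z_j=z_k^{\pm1}$ in each pair. If $\zeta_j=\zeta_k$ for one pair, the hypothesis gives the same for the other pair. Otherwise $z_jz_k=1$ for both pairs, so $\eta=1$ and $\zeta_j\zeta_k=1$ for both. Since $\zeta_2\neq\zeta_1^{\pm1}$, we obtain (1).

\emph{Suppose $V$ is nonempty and not minimal.} By Lemma~\ref{null} it consists of two cosets of $U_3$, or of a coset of $U_3$ and a coset of $U_5$. A coset of $U_5$ would be inversion invariant, so $V=zU_3\cup z^{-1}U_3$, and one of the $z_j$ is $1$. Up to order and renaming $z$, the $z_j$ are
\[
(1,z,\omega z,\omega^2z)\quad\text{or}\quad(1,z^{-1},\omega z,\omega^2z).
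\]
Writing $z=t^{-2}$ or $z=t^2$ respectively, the $\zeta_j$ are $(t^3,t,\omega t,\omega^2t)$ or $(t^{-1},t^{-3},\omega t,\omega^2t)$. If $9$ divided the order of $t$, exactly three of these would have the same order, which is excluded. So we can multiply $t$ by an element of $U_3$ to make its order prime to $3$, and we obtain (2).

\emph{Suppose $V$ is minimal.} It comes from a coset of $U_l$, with $l=5$ or $7$, by an odd number of replacements. The unreplaced elements are those which are alone in their coset of $U_3$, so they form an inversion invariant set. Hence the coset is $U_l$ itself, and $1$ is replaced. Let $v$ generate $U_l$. Up to order and Galois conjugation, this leaves the following possibilities.
\[
\begin{array}{c|l|l}
l&(z_j)&(\zeta_j)\\\hline
5&1,\ \omega,\ v,\ v^2&\omega v,\ \omega^2v,\ \omega v^2,\ \omega v^3\\
5&\omega,\ v,\ \omega v^2,\ \omega v^3&\omega v^2,\ v^3,\ \omega v^4,\ \omega\\
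5&\omega,\ v,\ \omega v^2,\ \omega^2v^2&\omega^2,\ \omega v,\ \omega^2v^2,\ v^2\\
5&\omega,\ v,\ \omega^2v^3,\ \omega v^3&\omega^2v^4,\ \omega,\ v^2,\ \omega^2v^2\\
5&\omega,\ v,\ \omega^2v^3,\ \omega^2v^2&v^2,\ \omega^2v^3,\ \omega,\ \omega v^4\\
7&\omega,\ v,\ v^2,\ v^4&\omega^2,\ \omega v,\ \omega v^2,\ \omega v^4\\
7&\omega,\ v,\ v^2,\ v^3&\omega^2v^4,\ \omega v^5,\ \omega v^6,\ \omega
\end{array}
\]
The first row gives (3). In each other row exactly one $\zeta_j$ has order $3$, which is excluded.
\end{proof}

\begin{prop}\label{identify}
If $J=K(p,q)$ and $J'=K(p',q')$ satisfy $\cS(J)=\cS(J')$, then $J=J'$.
\end{prop}
\begin{proof}
If all elements of the set are degenerate, both knots are torus knots, and the single element $\pm p$ determines them. So assume that neither is a torus knot and that $p\geq p'$. Let $r,r'$ be as in Lemma~\ref{mod4}. Take $\zeta$ of order $p$. There is $\zeta'\in U_{p'}\setminus\{1\}$ with $I(\zeta,\zeta^r)=I(\zeta',\zeta'^{r'})$, and Lemma~\ref{match} applies.

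In case (1), $p'=p$ and $r'\equiv r^{\pm1}$, so $J=J'$. In case (3), $p=p'=15$.

In case (2), $p=3m$ and $r\equiv\pm1\pmod m$, while $\zeta'$ has order $m$ and $r'\equiv\pm3^{\pm1}\pmod m$. Thus $p'$ is $m$ or $3m$, and $r'\not\equiv\pm1$ modulo any divisor $d>1$ of $m$. If $p'=m$, then $\cS(J')$ has no degenerate element, whereas $\sigma(\omega)\in\cS(J)$ is degenerate. So $p'=p$, and we can exchange the roles of $J$ and $J'$. Case (2) cannot occur again, since $r'\not\equiv\pm1\pmod m$.

Only $p=p'=15$ remains, with $q,q'\in\{\pm7,\pm11\}$. Here
\[
\sigma(\omega)=3(\epsilon_1+\epsilon_4+\epsilon_7+\epsilon_{10}+\epsilon_{13}),
\]
which is $3$ for $q=7,-11$ and $-3$ for $q=-7,11$. For $q=\pm7$ this is the only degenerate element. For $q=\pm11$ the elements $\sigma(v)$ with $v$ of order $5$ are degenerate as well. They are divisible by $1-v$, so they differ from $\pm3$. Hence the four knots have different sets of degenerate elements.
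\end{proof}

\section{Proofs of Theorems~\ref{main1} and \ref{main2}}\label{proof12}

In this section $J$ is a two-bridge knot and $D_K=D_J$. In particular $K$ is nontrivial.

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
By Proposition~\ref{recognize}, $K$ is a two-bridge knot. Then $\cS(K)=\cS(J)$, and Proposition~\ref{identify} gives $K=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $K$ also has the Khovanov homology of $J$, and let $K_1,\dots,K_n$ be its prime summands. Since $J$ is alternating, no $K_j$ is a satellite, by Lemma~\ref{kh}. By Lemma~\ref{sat} and Proposition~\ref{recognize}, each $K_j$ is a two-bridge knot. In view of Theorem~\ref{main2}(1), it suffices to show that $n=1$.

Suppose $n\geq2$. A representation of $\pi_K$ is a collection of representations of the $\pi_{K_j}$ which agree on the meridian, and the longitude eigenvalues multiply. So for $j\neq k$, $\sigma\in\cS(K_j)$ and $\sigma'\in\cS(K_k)$, the curve $D_K$ has a branch through $(i,1)$ with $d\log y/d\log x=-2(\sigma+\sigma')$. By Lemma~\ref{mod4}, $\sigma+\sigma'$ lies in $2R$, and hence not in $\cS(J)$. The branch must be $y=1$, so $\sigma+\sigma'=0$.

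It follows that $n=2$, $\cS(K_1)=\{\sigma\}$ and $\cS(K_2)=\{-\sigma\}$. Therefore $\cS(J)=\{\sigma,-\sigma\}$. As $\cS(K_1)$ is Galois invariant, $\sigma$ is an odd integer, so both elements of $\cS(J)$ are degenerate. Then $J$ is a torus knot and $\cS(J)$ has only one element, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Knot Floer homology determines the Alexander polynomial and detects fibredness \cite{Gh,Ni}. So $K$ is fibred and $\Delta_K=\Delta_J$. We normalize Alexander polynomials to be polynomials with nonzero constant term. By part (1) it suffices to show that $K$ is not a satellite knot. Suppose that it is.

A fibred satellite knot has winding number $w\geq1$, its companion $C$ and pattern knot $P$ are fibred, and its Alexander polynomial is $\Delta_C(t^w)\Delta_P(t)$ \cite{BuZ}. If $w=1$, then $P$ is nontrivial \cite{HMS}. By Lemma~\ref{sat} and induction on the genus, there are nontrivial fibred non-satellite knots $C_1,\dots,C_n$ and integers $w_j\geq1$ such that
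\[
\Delta_J(t)=\pm\prod_j\Delta_{C_j}(t^{w_j}),\qquad D_{C_j}^{w_j}\subset D_J,
\]
and either $n\geq2$ or $w_1\geq2$.

By Murasugi \cite{Mu}, a fibred two-bridge knot of genus $g$ satisfies
\[
\Delta\equiv(t^N-1)/(t-1)\pmod2,\qquad N=2g+1.
\]
So $\Delta_J$ is squarefree modulo $2$, and every $w_j$ is odd. By Proposition~\ref{recognize}, each $C_j$ is a two-bridge knot. Put $N=2g(J)+1$ and $N_j=2g(C_j)+1$. Comparing roots in characteristic two gives
\[
U_N\setminus\{1\}=\bigsqcup_j\,(U_{N_jw_j}\setminus U_{w_j}).
\]
The piece containing a primitive $N$-th root has $N_jw_j=N$. Remove it and repeat. After reordering we get $w_1=1$ and $w_{j+1}=N_jw_j$. Hence $n\geq2$, and $\Delta_J(t)=\Delta_{C_1}(t)G(t^{N_1})$ for a polynomial $G$ with $G(0)=\pm1$.

Thus the coefficient of $t^{N_1-1}$ in $\Delta_J$ is $\pm1$, and $0<N_1-1\leq g(J)$. By Hartley \cite{Ha}, the absolute values of the coefficients of $\Delta_J$ strictly increase, then stay constant, then strictly decrease. So all the coefficients are $\pm1$, and $\det J\leq N$. A fibred two-bridge knot has a continued fraction with $N-1$ entries $\pm2$, whose numerator exceeds $N$ unless the knot is $K(N,\pm1)$. So $J=K(N,\pm1)$. Now $\cS(C_1)\subset\cS(J)$ forces $C_1=J$, which contradicts $N_1<N$.
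\end{proof}

\section{Volumes of representations near $x=i$}\label{volumes}

In this section $K$ is any hyperbolic knot. We write $v_3$ for the volume of the regular ideal tetrahedron and $\|\cdot\|$ for simplicial volume.

Fix an ideal triangulation of $M_K$. A decorated representation sends the ideal vertices of the universal cover equivariantly to $\C P^1$. Its volume $\Vol$ is the sum, over the tetrahedra of $M_K$, of the signed volumes of the resulting ideal tetrahedra, with degenerate ones counting as zero. We use the following facts from \cite[Section 4.5]{CCGLS}, \cite{Du} and \cite{Fr}. The volume is a continuous function of the character. It is at most $\vol(M_K)$, with equality at the complete structure. Along any path of decorated representations,
\begin{equation}\label{dvol}
d\Vol=\kappa\,(\log|y|\,d\arg x-\log|x|\,d\arg y),
\end{equation}
where $\kappa\neq0$ is a universal constant.

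Let $Z$ be the smooth projective model of an irreducible algebraic curve of decorated representations on which $x$ is non-constant. We call $Z$ a \emph{curve for $K$}. The cross ratios of the non-degenerate tetrahedra are rational functions on $Z$. So $\Vol$ extends continuously from the generic points to all of $Z$.

A local parameter $t$ at $v\in Z$ gives a representation $\pi_K\to SL_2(\C((t)))$, and hence an action on the Bruhat--Tits tree $T$. Call $v$ \emph{regular} if the action fixes a vertex. In that case reduction modulo $t$ gives a decorated representation with eigenvalues $x(v),y(v)\in\C^*$.

Part (3) below is an orbifold analogue of the theorem of Francaviglia and Savini \cite{FS} on volumes at ideal points. The difficulty here is that the representations near $v$ do not factor through the orbifold group.

\begin{prop}\label{ideal}
Let $v\in Z$ satisfy $x(v)\neq0,\infty$.
\newline (1) If $\Sigma_K$ is not Haken, then $v$ is regular.
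\newline (2) If $x(v)=\pm i$, then $2|\Vol(v)|\leq v_3\|\Sigma_K\|$.
\newline (3) If $x(v)=\pm i$, $\cO_K$ is hyperbolic and $\Vol(v)=\vol(\cO_K)$, then $v$ is regular, and its character is that of a lift of the holonomy of $\cO_K$.
\end{prop}
\begin{proof}
\emph{Step 1: a dual surface.} Call a properly embedded two-sided surface $S\subset M_K$ \emph{dual} if its boundary consists of meridians and the following holds. There is an equivariant map $f$ from the regions cut out by $S$ in $\widetilde M_K$ to the vertices of $T$, taking adjacent regions to adjacent vertices.

The meridian fixes a subtree of $T$, which $\lambda$ preserves. So there is an equivariant map $\widetilde M_K\to T$ which is constant on the lifts of the meridians in $\partial M_K$. We make it transverse to the midpoints of the edges. Their preimage gives a dual surface.

Cap off $S$ to a suborbifold $\widehat S$ of $\cO_K$. Compressing $\widehat S$ along a disk which meets $K$ at most once gives another dual surface, since a neighbourhood of the disk simply passes to the adjacent region. After all such compressions, each component is incompressible or spherical. As $K$ is prime, an innermost spherical component bounds a ball which misses $K$ or meets it in a trivial arc. Each lift of the corresponding region has only one neighbour, so the component can be deleted.

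We may thus assume that $\widehat S$ is incompressible and has no spherical components. By the equivariant loop theorem, its components and its complementary pieces are $\pi_1$-injective in $\cO_K$. If $S$ is empty, then $v$ is regular. Otherwise $\Sigma_K$ is Haken. This proves (1). From now on $x(v)=\pm i$.

\emph{Step 2: a cocycle.} By a \emph{marked tree} we mean a tree with a complex projective line $P_w$ for each vertex $w$, and a point of $P_w$ for each edge at $w$. These points need not be distinct. A \emph{label} is an edge, an end, or a point of some $P_w$. Every label projects to every $P_w$: a point of $P_w$ projects to itself, and any other label projects to the point assigned to the first edge in its direction.

For four labels, let $b$ be the sum over all $w$ of the signed volume of the ideal tetrahedron spanned by their projections to $P_w$. There is at most one vertex at which the four projections are distinct. So $b$ is an alternating cocycle, invariant under automorphisms, and $|b|\leq v_3$. It vanishes if an edge separates two of the labels from the other two.

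The tree $T$ is marked by the links of its vertices. For four ends of $T$, the value of $b$ is the limit as $t\to0$ of the volume of the corresponding tetrahedron. Hence $\Vol(v)$ is the value of $b$ on the fundamental cycle of $M_K$ with its boundary coned off, the cone point being labelled by the end $\xi$. Since $b$ is a cocycle, this value can be computed from any triangulation and any equivariant labelling of the remaining vertices.

Let $T_S$ be the tree dual to the lifts of $S$. Mark it by taking $P_w$ to be the link of $f(w)$. A meridian fixing a vertex of $T$ has trace zero modulo $t$, so it acts on the link as an involution. Let $N=\langle\langle\mu^2\rangle\rangle$. By the $\pi_1$-injectivity in Step 1, the stabilizer of a region $w$ in $N$ is generated by squares of meridians fixing $w$. It therefore acts trivially on $P_w$. So $T'=T_S/N$, which is the tree dual to the lifts of $\widehat S$ in the universal cover of $\cO_K$, is a marked tree on which $\pi_1(\cO_K)$ acts. Let $b'$ be its cocycle. We claim that
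\begin{equation}\label{eval}
\langle b',[\Sigma_K]\rangle=2\Vol(v).
\end{equation}

Triangulate $M_K$ with $S$ as a subcomplex, and label the vertices of $\widetilde M_K$ equivariantly as follows. A vertex on a lift of $S$ receives the corresponding edge of $T_S$. Any other vertex in a region $w$ receives a point of $P_w$. On a boundary plane we choose that point to be fixed by the meridian of the plane. These labels map to labels of both $T$ and $T'$. On a tetrahedron in the region $w$, both $b$ and $b'$ equal the volume spanned by the same four points of $P_w$.

For $b$ it remains to cone off the boundary. For $b'$ it remains to fill in the solid torus of $\Sigma_K$, where we again use labels fixed by the meridian. In both cases each new tetrahedron has all four labels fixed by one meridian. If their projections were distinct at some vertex, the meridian would fix that vertex and four points of its projective line. This is impossible for an involution. So the new tetrahedra contribute zero, and (\ref{eval}) follows. Since $|b'|\leq v_3$, this proves (2).

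\emph{Step 3: the case of equality.} Suppose $\cO_K$ is hyperbolic and $S$ is nonempty. Let $F$ be a component of the preimage of $\widehat S$ in $\Sigma_K$. As $H_1(\Sigma_K;\Z/2)=0$, the surface $F$ is neither a fibre nor a semi-fibre. So it is quasi-Fuchsian \cite{Bo,Th}. Let $\Omega_+$ and $\Omega_-$ be the complementary domains of the limit set of a lift $\widetilde F\subset\mathbb H^3$.

Some regular ideal tetrahedron has two vertices in each domain. To see this, put one vertex at $\infty\in\Omega_+$. If every equilateral triangle with two vertices in $\Omega_-$ had its third vertex in $\overline{\Omega}_-$, then the bounded set $\overline{\Omega}_-$ would contain a triangular lattice.

Represent $[\Sigma_K]$ by smearing a regular tetrahedron $\Delta_L$ of edge length $L$, as in \cite[Chapter 6]{Th}. Label the points of $\mathbb H^3$ equivariantly and measurably, giving a point in the region $w$ a label in $P_w$. By the last paragraph there is $\delta>0$ such that, for all large $L$, a proportion at least $\delta$ of the tetrahedra have two vertices on each side of a lift of $F$. On these $b'$ vanishes. Therefore
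\[
|\langle b',[\Sigma_K]\rangle|\leq(1-\delta)\frac{v_3}{\vol(\Delta_L)}\vol(\Sigma_K).
\]
Letting $L\to\infty$ gives $|\Vol(v)|<\vol(\cO_K)$.

So under the hypothesis of (3), $S$ is empty and $v$ is regular. By (\ref{eval}), the resulting representation $\pi_1(\Sigma_K)\to PSL_2(\C)$ has volume $\vol(\Sigma_K)$. By volume rigidity \cite[Theorem 6.1]{Du}, it is conjugate to the holonomy. Its extension to $\pi_1(\cO_K)$ is unique, because its centralizer is trivial.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{proof3}

Let $J$ be as in Theorem~\ref{main3}. The manifold $\Sigma_J$ is Seifert fibred over $S^2(\alpha_1,\alpha_2,\alpha_3)$ and has finite first homology. So it is not Haken, and $\|\Sigma_J\|=0$. By Proposition~\ref{ideal}, every curve for $J$ has the following two properties.
\newline (A) Each point with $x\neq0,\infty$ is regular. In particular $y\neq0,\infty$ there.
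\newline (B) $\Vol=0$ at each point with $x=\pm i$.

Coprimality is used only in the next lemma.

\begin{lem}\label{unitary}
If a decorated representation of $\pi_J$ has eigenvalues $(i,y_0)$, then some field automorphism of $\C$ takes $y_0$ to the unit circle.
\end{lem}
\begin{proof}
Consider the induced representation $\pi_1(\Sigma_J)\to PSL_2(\C)$. The longitude is null-homologous in $\Sigma_J$. So if this representation is reducible, then $y_0=\pm1$.

Suppose it is irreducible. Since $\pi_1(\Sigma_J)$ has no subgroup of index two, the image has trivial centralizer. The Seifert fibre therefore maps to the identity. So the image is generated by three elements with product $1$, whose orders $n_j\geq2$ divide the $\alpha_j$. Lift them to $SL_2(\C)$ with product $I$, and call their traces $a_1,a_2,a_3$. The group is conjugate into $SU(2)$ provided
\begin{equation}\label{gram}
a_1^2+a_2^2+a_3^2-a_1a_2a_3<4.
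\end{equation}
The $n_j$ are pairwise coprime, so the $a_j$ can be Galois conjugated independently.

For odd $n_j$ we can arrange $|a_j|=2\sin(\pi/2n_j)$. For $n_j=3$, $n_j=5$ and $n_j\geq7$, this is at most $1$, $0.62$ and $0.45$ respectively. This gives (\ref{gram}) if all $n_j$ are odd. If one $n_j$ is even, we can arrange $a_j^2\leq2$, except that $a_j^2=3$ when $n_j=6$, in which case the other two orders are at least $5$. We can also choose the sign of this $a_j$ so that $a_1a_2a_3\geq0$. Again (\ref{gram}) holds.
\end{proof}

The next lemma follows the pattern of the proof of the orbifold theorem in \cite{BP}.

\begin{lem}\label{limit}
Let $K$ be hyperbolic. Suppose that the cone structures $C_\theta$ of Lemma~\ref{cone} exist for all $\theta<\pi$, and that $\ell_\theta$ is bounded as $\theta\to\pi$. Then either $\|\Sigma_K\|=0$, or $\cO_K$ is hyperbolic and its holonomy lifts to a character in $X_0$.
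\end{lem}
\begin{proof}
Take a sequence $C_n$ of these structures with angles increasing to $\pi$. Their volumes are at most $\vol(M_K)$.

Suppose first that the largest radius of an embedded nonsingular ball in $C_n$ tends to zero. Fix a small $r>0$. A unit ball in $C_n$ is covered by the $3r$-neighbourhood of $K$ together with boundedly many balls of radius $r$ centred outside that neighbourhood. The neighbourhood has volume $O(r^2)$, because the length of $K$ is bounded. The volumes of the balls tend to zero by \cite{CGT}. Hence the volumes of unit balls in $C_n$ tend to zero uniformly.

The induced metric on $\Sigma_K$ has cone angle less than $2\pi$. So it can be smoothed, in an arbitrarily thin tube, with a lower curvature bound independent of $n$. Gromov's isolation theorem \cite{Gr} says that a closed manifold with such a curvature bound and sufficiently small unit balls has zero simplicial volume. Thus $\|\Sigma_K\|=0$.

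Otherwise, by the Compactness Theorem of \cite{BP}, a pointed subsequence converges geometrically to a hyperbolic orbifold $C_\infty$ of finite volume. If $C_\infty$ is compact, it is $\cO_K$ and the holonomies converge, as required. Suppose it is not compact. Its singular locus $\Lambda$ has finite length, so its ends are torus cusps. A compact core $Q\supset\Lambda$ embeds in $C_n$ for large $n$, and the holonomies of these copies of $Q\setminus\Lambda$ converge to the holonomy of $Q\setminus\Lambda$ in $C_\infty$.

Each component of $\partial Q$ thus has nontrivial holonomy in $C_n$, and does not lie in a ball in $M_K$. Since $K$ is hyperbolic, it bounds a solid torus which either misses $K$ or has $K$ as its core. This solid torus does not contain $Q$, whose holonomy is non-abelian. The meridian of the solid torus has holonomy equal to the identity or to a rotation by an angle near $\pi$. By contrast, the holonomy of any fixed slope on $\partial Q$ converges to a nontrivial parabolic. So the meridian slopes tend to infinity with $n$.

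If one of the solid tori misses $K$ for infinitely many $n$, then $M_K$ is obtained from $Q\setminus\Lambda$ by longer and longer Dehn fillings. It then has arbitrarily short closed geodesics, which is absurd. Otherwise there is only one solid torus, and the embeddings are homeomorphisms $Q\to M_K$. By Mostow rigidity these pull $\mu$ back to only finitely many slopes. This is again a contradiction.
\end{proof}

\begin{prop}\label{graph}
If $K$ is hyperbolic and $D_K\subset D_J$, then $\|\Sigma_K\|=0$.
\end{prop}
\begin{proof}
Suppose not. Then $\cO_K$ is not spherical, so the cone structures $C_\theta$ exist for all $\theta<\pi$. By (A), $\ell_\theta$ is bounded as $\theta\to\pi$. By Lemma~\ref{limit}, $\cO_K$ is hyperbolic and its holonomy lifts to $X_0$.

Choose a curve $Z$ for $K$ which dominates $X_0$. Let $D$ be the component of $D_K$ which it dominates, and choose a curve $Z'$ for $J$ which dominates $D$. By (\ref{dvol}), the two volume functions differ by a constant on a component of the fibre product of $Z$ and $Z'$ over the normalization of $D$. So by (B), $\Vol$ has the same value at all points of $Z$ with $x=\pm i$. One of these points is the holonomy of $\cO_K$, so this value is $\vol(\cO_K)$.

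By Proposition~\ref{ideal}(3), the zeros of $\tr\mu$ on the projective model of $X_0$ are among the two lifts of that holonomy. At these lifts the character variety is smooth and $\tr\mu$ is a local coordinate \cite{HK}. So $\tr\mu$ has degree at most two on $X_0$. Since $y\in\C(X_0)(x)$, the degree of $y$ over $\C(x)$ is at most two.

If that degree were one, then $y$ would be a monomial in $x$ by (A), and the cusp shape would be real. So the degree is two. This forces $x\notin\C(X_0)$, and it forces $X_0$ to contain both lifts. Consequently $D$ is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$ and under $(x,y)\mapsto(-x,y)$.

By (A) and these symmetries, the norm of $y$ over $\C(x)$ is $\pm x^m$ with $m$ even. Put $Y=y^2x^{-m}$ and $s=x^2+x^{-2}$. Then
\[
Y+Y^{-1}=g(s)
\]
for a polynomial $g$. At the complete structure, $s=2$ and $Y=1$. Also $d\log Y/d\log x\neq0$ there, as the cusp shape is not real. So $s=2$ is a simple root of $g-2$. The cone structures and $\cO_K$ show that $|Y|\neq1$ when $s\in[-2,2)$.

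Let $E$ be the smooth projective curve with function field $\C(s,Y)$, and let $G\subset E$ be the graph $|Y|=1$. Orient $G$ by increasing $\arg Y$. Every vertex has as many incoming as outgoing edges, so $G$ is a union of edge-disjoint embedded directed cycles.

Each of these cycles passes over $s=2$. Otherwise some multiple of it would lift to a loop in $Z$ on which $|x|\neq1$. By (\ref{dvol}), $\Vol$ would be strictly monotone along this loop, which is impossible. (Similar monotonicity is used in \cite{GM}.) There is only one point of $E$ over $s=2$, and $Y$ is a local coordinate there. So $G$ is a single circle.

The involution $(s,Y)\mapsto(s,Y^{-1})$ reverses this circle, and all of its fixed points lie on it. Hence it has exactly two fixed points, and $E$ is rational. The function $Y$ has a single zero and a single pole on $E$. So $Y=z^n$ for a coordinate $z$, which we normalize to be $1$ over $s=2$. It follows that
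\[
z+z^{-1}=2+c(s-2)
\]
for a constant $c$.

At a point with $x=Y=\infty$, the eigenvalue $Yx^{-2n}$ of $\lambda^2\mu^{-m-2n}$ tends to $c^n$. A finite nonzero limiting eigenvalue of a peripheral element, at a point where $x$ has a pole, is a root of unity \cite[Section 5]{CCGLS}. So $c$ is a root of unity. Also $c\neq1$, since otherwise $Y=x^{\pm2n}$.

At $x=i$ we have $z+z^{-1}=2-4c$, and no Galois conjugate of this number lies in $[-2,2]$. So no conjugate of $z$, and hence no conjugate of $y$, lies on the unit circle. But by (A) this point of $D$ comes from a decorated representation of $\pi_J$. This contradicts Lemma~\ref{unitary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $D$ be a component of $D_J$ on which $x$ is non-constant. Let $V(D)$ be the maximum of $\Vol$ on a curve for $J$ which dominates $D$. By (\ref{dvol}) and (B), this number depends only on $D$.

Let $K$ be hyperbolic with $D_K\subset D_J$. By Propositions~\ref{graph} and \ref{ideal}(2), property (B) holds for the curves for $K$ as well. So by (\ref{dvol}), the maximum of $\Vol$ on a curve for $K$ which dominates $D$ is also $V(D)$. Therefore
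\[
\vol(M_K)=\max_{D\subset D_K}V(D).
\]
If $D_K=D_J$, this gives $\vol(M_K)=\vol(M_J)$. In general $\vol(M_K)$ lies in a finite set determined by $J$. Only finitely many hyperbolic $3$-manifolds have a given volume \cite{Th}. So only finitely many hyperbolic knots satisfy $D_K\subset D_J$. The same is true of torus knots, because $D_J$ allows only finitely many values of $ab$.

Finally, let $J$ be quasi-alternating, and let $K$ have the same Khovanov homology and $A$-polynomial. By Lemmas~\ref{sat} and \ref{kh}, the prime summands of $K$ belong to the finite set just described. Each summand has $\dim\widetilde{Kh}>1$ by \cite{KM}, and this dimension is multiplicative under connected sum. So the number of summands is bounded, and there are only finitely many possibilities for $K$.
\end{proof}

\end{document}
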